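\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\Re{{\operatorname{Re}}}
\newcommand\eps{{\varepsilon}}
\newcommand\tr{\operatorname{trace}}
\newcommand\HS{{\operatorname{HS}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gaussian concentration of eigenvalues]{Random matrices: \\ Gaussian concentration of non-Hermitian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be an $n\times n$ matrix with independent subgaussian entries of variance at least one, whose mean is an arbitrary matrix of polynomial norm. We show that its smooth linear eigenvalue statistics, at all polynomial scales at once, lie within $T\geq C\log^3 n$ of explicit deterministic values, outside an event of probability
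$$O\big(\exp(-cT^2/\log^3 n)+\exp(-cn)\big).$$
The exponent of $T$ is best possible. We assume no density and no matching moments, so random sign matrices are covered. For these, a disc of radius $n^{\eps}\leq r\leq n^{1/4}$ in the support of the circular law is free of eigenvalues with probability at most $\exp(-r^{4-o(1)})$, as for the Ginibre ensemble.

The proof avoids Hermitization and inverse Littlewood--Offord theory. Its main step is a replacement argument of Lindeberg type in which each exchange gains an exponential factor.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the probability that the eigenvalues of a non-Hermitian random matrix stray from their predicted distribution. We work with the following model.

\begin{definition}[Independent entry matrices]\label{model}
Fix $K\geq 1$, and let $n$ be large. An \emph{independent entry matrix} is a random $n\times n$ matrix $M_n=A_n+\Xi_n$, where $A_n$ is a deterministic complex matrix with $\|A_n\|\leq n^K$, and the entries $\xi_{ij}$ of $\Xi_n$ are jointly independent complex random variables with
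\begin{equation}\label{atoms}
\E\xi_{ij}=0,\qquad \E|\xi_{ij}|^2\geq 1,\qquad \E\exp(|\xi_{ij}|^2/K)\leq 2.
\end{equation}
We call $M_n$ \emph{standard} if $A_n=0$ and all the variances equal one. We write $\lambda_1,\dots,\lambda_n$ for the eigenvalues of $M_n$, with algebraic multiplicity, and $N_D$ for the number of them in a set $D$.
\end{definition}

Three examples should be kept in mind:
\begin{itemize}
\item the \emph{Ginibre ensemble}, a standard matrix with complex gaussian entries;
\item the \emph{random sign matrix}, a standard matrix with entries $\pm1$;
\item \emph{small perturbations} $B_n+n^{-\gamma}\Xi_n$ of a bounded matrix $B_n$, such as a Jordan block, which fit the definition after multiplication by $n^\gamma$.
\end{itemize}

Throughout, $X=O(Y)$, $X\ll Y$ and $Y\gg X$ mean that $|X|\leq CY$. The letters $C$ and $c$ denote large and small positive constants, which depend only on $K$ and may change from line to line. The closed disc with centre $z$ and radius $r$ is $D(z,r)$.

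By the circular law \cite{Girko,Bai,TVcirc}, the eigenvalues of a standard matrix approximately follow the measure $\sigma_n$ of density $1/\pi$ on $D(0,\sqrt n)$. We ask how fast the quantity
\begin{equation}\label{question}
\P\Big(\Big|\sum_{i=1}^n f(\lambda_i)-\int f\,d\sigma_n\Big|\geq T\Big)
\end{equation}
decays in $T$, when $f$ is a translate and dilate of a fixed smooth bump function.

For the Ginibre ensemble one has an explicit joint density. The fluctuations are gaussian and of size $O(1)$ \cite{RiderVirag}, and deviations of size comparable to $n$ have probability at most $\exp(-cn^2)$ \cite{CHM}. It follows from \cite{Kostlan} that $D(0,r)$ is free of eigenvalues with probability $\exp(-(\frac14+o(1))r^4)$, for large $r\leq\sqrt n$. All of this points to decay of the form $\exp(-cT^2)$.

For the counting function of a Wigner matrix with three matching moments, Tao and Vu \cite{TVsharp} proved the bound $n^{O(1)}\exp(-cT^c)$, and asked for the best exponent. Gaussian tails are now known for $\beta$-ensembles \cite{BMP}, and for the bulk eigenvalues of Wigner matrices down to polynomially small probabilities \cite{BLZ}.

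Less is known for non-Hermitian matrices, whose eigenvalues are not Lipschitz functions of the entries. The basic result is the local circular law of Bourgade, Yau and Yin.

\begin{theorem}[Local circular law]\cite{BYY,Yin}\label{old}
Let $M_n$ be standard, with real identically distributed entries. Let $f(z)=f_0((z-z_0)/r)$, where $f_0\in C_c^\infty(\C)$ is fixed, $z_0=O(\sqrt n)$, and $r=n^{a}$ with $0\leq a<1/2$ fixed. For any fixed $\eps,p>0$ and large $n$, the probability \eqref{question} with $T=n^\eps$ is at most $n^{-p}$.
\end{theorem}

A related law with three matching moments appears in \cite{TVlocal}. See \cite{AEK} for unequal variances and \cite{GNT} for polylogarithmic errors. Matrices with a general mean are studied at the global scale in \cite{Sniady,TVcirc,GWZ,VZ}.

The proofs of these local laws estimate $\log|\det(M_n-z)|$ for one $z$ at a time, using bounds on the least singular value as in \cite{RVlo}. Such estimates cannot give a gaussian tail. Already in the Ginibre case, $\log|\det M_n|$ falls $T$ below its typical value with probability at least $e^{-O(T)}$.

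To state our result, attach to an independent entry matrix the deterministic objects
\begin{equation}\label{nudef}
Z(z):=\E|\det(M_n-z)|^2,\qquad U:=\frac12\log Z,\qquad \nu_n:=\frac1{2\pi}\Delta U.
\end{equation}
They depend only on the means and variances of the entries. The function $U$ is smooth and subharmonic, and $U(z)=n\log|z|+o(1)$ at infinity. Hence $\nu_n$ is a positive measure of mass $n$.

\begin{theorem}[Main theorem]\label{main}
Let $M_n$ be an independent entry matrix, and let $T\geq C\log^3n$. Outside an event of probability
\begin{equation}\label{fail}
O\big(\exp(-cT^2/\log^3n)+\exp(-cn)\big),
\end{equation}
one has
\begin{equation}\label{conclusion}
\Big|\sum_{i=1}^nf(\lambda_i)-\int f\,d\nu_n\Big|\leq T\|\Delta f\|_{L^1}+n^{-K}\|\nabla f\|_{L^\infty}
\end{equation}
simultaneously for all $f\in C^2(\C)$ supported in $D(0,n^K)$.
\end{theorem}

The norm $\|\Delta f\|_{L^1}$ is invariant under translations and dilations, and $K$ may be increased at will. The theorem therefore applies at every polynomial scale, and in every part of the spectrum, including the edges. To our knowledge it is the first gaussian tail bound for general linear statistics of a non-Hermitian matrix with discrete entries, even when $A_n=0$.

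\begin{remark}\label{free}
When all the variances equal one, formula \eqref{second} below gives $Z(z)=\int_0^\infty h(t)\,dt$, where
$$h(t):=e^{-t}\det\big((A_n-z)(A_n-z)^*+t\big).$$
Since $-1\leq h'/h\leq -1+n/t$, we have $\max h\leq Z\leq(2n+2)\max h$. Thus $U=V+O(\log n)$, where $V(z):=\frac12\log\max_{t\geq0}h(t)$. So $\nu_n$ may be replaced by $\frac1{2\pi}\Delta V$ in Theorem \ref{main}. This is the prediction of free probability, namely $n$ times the Brown measure of $A_n$ plus a free circular element of variance $n$; see \cite{Zhong}.
\end{remark}

\begin{corollary}[Concentration in the circular law]\label{circ}
If $M_n$ is standard, then Theorem \ref{main} holds with $\sigma_n$ in place of $\nu_n$. Moreover, for any disc $D\subset D(0,\sqrt n)$ of radius $r\geq C\log^{3/2}n$,
$$\P(|N_D-r^2|\geq r^2/2)\ll\exp(-cr^4/\log^3n)+\exp(-cn).$$
\end{corollary}

\begin{proof}
Here $V(z)$ equals $\frac12(|z|^2-n+n\log n)$ for $|z|\leq\sqrt n$, and $n\log|z|$ otherwise. Hence $\frac1{2\pi}\Delta V=\sigma_n$. For the second claim, bound $1_D$ from below and above by radial bump functions that vary only between the radii $0.9r$ and $1.1r$. These have $\|\Delta f\|_{L^1}=O(1)$ and $0.81r^2\leq\int f\,d\sigma_n\leq1.21r^2$. Take $T=cr^2$.
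\end{proof}

We also obtain an overcrowding estimate for every mean; compare \cite{Nguyen} for singular values and symmetric matrices.

\begin{corollary}[Overcrowding]\label{crowd}
Let $M_n$ be an independent entry matrix, and let $k\geq C\log^2n$. The probability that some disc of radius $n^{-2}$ contains at least $k$ eigenvalues is $O(\exp(-ck^2/\log n)+\exp(-cn))$.
\end{corollary}

\begin{proof}
After increasing $K$, all eigenvalues lie in $D(0,n^K/2)$ with probability $1-O(e^{-cn})$. Given a disc $D(z_0,n^{-2})$ containing an eigenvalue, let $f$ be the function
$$\max\Big(0,\ \min\Big(\log n,\ \log\frac1{n|z-z_0|}\Big)\Big),$$
mollified at scale $n^{-2}$. Then $\|\Delta f\|_{L^1}=O(1)$, $\|\nabla f\|_{L^\infty}\leq n^2$, and $f\geq\frac12\log n$ on the disc. By \eqref{lip} below and the divergence theorem, $\nu_n(D(z_0,r))\leq nr$, so $\int f\,d\nu_n\ll\log n$. Apply Theorem \ref{main} with $T=ck\log n$.
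\end{proof}

\begin{remark}[Sharpness]
The exponent of $T$ in \eqref{fail} cannot be increased. Take a random sign matrix, and let $f$ be $\Re z/\sqrt n$ times a radial cutoff at radius $C\sqrt n$. With probability $1-O(e^{-cn})$, the left side of \eqref{conclusion} is $|\tr M_n|/\sqrt n$. For $T\leq c\sqrt n$ this exceeds $T$ with probability $\gg e^{-O(T^2)}$.

Nor can $\log^3n$ be replaced by $o(\log^2n)$. Let $\Xi_n$ have sign entries, and let $A_n=\operatorname{diag}(-J,n^{10}I_{n-k})$, where $J$ is the $k\times k$ matrix of ones. With probability $2^{-k^2}$ the upper left block of $M_n$ vanishes. Then $M_n$ is within $n$ in norm of $\operatorname{diag}(0,n^{10}I_{n-k})$, so it has $k$ eigenvalues in $D(0,n)$. A Schur complement shows that these are $O(n^{-8})$. Thus Corollary \ref{crowd} is sharp for $k\leq c\sqrt n$, apart from the factor $\log n$.
\end{remark}

\begin{remark}[Limitations]
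The bound \eqref{fail} stops improving when $T$ reaches $n^{1/2}\log^{3/2}n$, which is where it meets the scale of the singularity probability. We expect the gaussian tail to persist up to $T\asymp n$, but we do not prove this. The rows introduced in Section \ref{swap-sec} vanish with probability $e^{-O(n)}$, so our method cannot pass this point. We also say nothing new about Wigner matrices, since we need the rows to be independent.
\end{remark}

The proof has two parts. In Section \ref{moment-sec} we expose the rows in an adaptive order, chosen so that each has little influence on the conditional second moment of the determinant. This gives the upper tail of the determinant, and a lower bound for the volume spanned by most of the rows.

For the remaining rows we use the fact that a deviation in \eqref{conclusion} requires the determinant to be large somewhere, or else small on an \emph{entire disc}. The latter imposes many linear conditions on each row (Section \ref{rank-sec}). Exchanging a row for a ``lazier'' one then raises the probability of these conditions by a factor exponential in their number. As a probability cannot exceed one, many exchanges show that the original probability was very small (Sections \ref{swap-sec} and \ref{repl-sec}).

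Comparison with lazier rows goes back to Kahn, Koml\'os and Szemer\'edi \cite{KKS}. For exact membership in a subspace, a gain exponential in the codimension appears in \cite{HKSS,Pol}; we need a small ball version of it. The multiplicative use of Lindeberg exchanges to prove concentration is suggested by \cite{TVsharp}.

\section{Reduction to the log-determinant}\label{red-sec}

Define
$$u(z):=\log|\det(M_n-z)|-U(z),\qquad \rho:=n^{-K-3}.$$
We first note that
\begin{equation}\label{lip}
|\nabla U|\leq n.
\end{equation}
Indeed, $\det(M_n-z)$ is $\xi_{ii}$ times the $i^{\rm th}$ principal minor, plus a term not involving $\xi_{ii}$. So this minor has $L^2$ norm at most $Z(z)^{1/2}$. (By induction, this also shows $Z\geq1$.) The derivative of the determinant in $z$ is minus the sum of these $n$ minors, and \eqref{lip} follows. In particular, $U$ varies by $O(1)$ on any disc of radius $10\rho$.

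Theorem \ref{main} will follow from two estimates on $u$.

\begin{proposition}[Upper tail]\label{upper}
For all $z\in\C$ and real $k\geq1$, one has $\E e^{2ku(z)}\leq\exp(O(k^2\log n))$.
\end{proposition}

\begin{theorem}[Lower tail on a disc]\label{lower}
If $|z_0|\leq n^K$ and $T\geq C\log^3n$, then $\sup_{D(z_0,\rho)}u\geq-T$ outside an event of probability \eqref{fail}.
\end{theorem}

The deduction is a familiar one in the theory of random analytic functions; see for instance \cite{ST}. By subharmonicity of $|\det(M_n-z)|^{2k}$, the supremum of $e^{2ku}$ on $D(z_0,5\rho)$ is at most $e^{O(k)}$ times its average on $D(z_0,10\rho)$. Proposition \ref{upper} with $k=cT/\log n$ then gives
$$\P\Big(\sup_{D(z_0,5\rho)}u>T\Big)\leq\exp(-cT^2/\log n).$$
Take a $\rho$-net of $D(0,n^K)$ with $n^{O(1)}$ points. Outside an event of probability \eqref{fail}, every point $z_0$ of the net has $u\leq T$ on $D(z_0,5\rho)$, and $u(z_1)\geq-T$ for some $z_1\in D(z_0,\rho)$.

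Given $z\in D(0,n^K)$, choose such a $z_0$ within $\rho$ of $z$. Then
$$D(z,\rho)\subset D(z_1,3\rho)\subset D(z_0,5\rho).$$
On the middle disc, $T-u$ is nonnegative, and by subharmonicity its average is at most $2T+O(1)$. Hence $u*\phi(z)=O(T)$, where $\phi$ is the uniform probability density on $D(0,\rho)$. Green's formula gives
$$\sum_{i=1}^nf*\phi(\lambda_i)-\int f*\phi\,d\nu_n=\frac1{2\pi}\int_\C(u*\phi)\,\Delta f=O(T\|\Delta f\|_{L^1}).$$
Replacing $f*\phi$ by $f$ on the left costs at most $2n\rho\|\nabla f\|_{L^\infty}$. Theorem \ref{main} follows on rescaling $T$ by a constant.

Next we split Theorem \ref{lower} into two statements. The point $z_0$, with $|z_0|\leq n^K$, is fixed from now on. We give the exterior powers of $\C^n$ their standard norms, so that $|\omega\wedge r|\leq|\omega||r|$ for $r\in\C^n$. For a polynomial $\omega(z)$ with values in a Hilbert space, put
$$\|\omega\|^2:=\frac1{2\pi}\int_0^{2\pi}\big|\omega(z_0+\rho e^{\sqrt{-1}\theta})\big|^2\,d\theta.$$
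For $I\subset\{1,\dots,n\}$, let $\omega_I(z)$ be the wedge product of the rows of $M_n-z$ whose indices lie \emph{outside} $I$. This polynomial is not identically zero, as its leading coefficient shows. We use integer parameters
\begin{equation}\label{params}
\log n\leq d\leq c_0\sqrt{n/\log n},\qquad N:=\lceil d\log n\rceil,
\end{equation}
where $c_0>0$ is a sufficiently small constant. In particular $Nd\leq n/10$.

\begin{proposition}[A large minor]\label{minor}
With probability $1-O(e^{-cN^2})$, there is a set $I$ of size $N$ with $|\omega_I(z_0)|\geq n^{-CN}Z(z_0)^{1/2}$.
\end{proposition}

\begin{proposition}[The remaining rows]\label{rest}
For each fixed set $I$ of size $N$,
$$\P\big(\|\det(M_n-\cdot)\|\leq n^{-CN}\|\omega_I\|\big)\ll e^{-cNd}.$$
\end{proposition}

To obtain Theorem \ref{lower}, take
$$d:=\big\lfloor c_1\min\big(T/\log^2n,\ \sqrt{n/\log n}\big)\big\rfloor$$
for a small constant $c_1>0$. If the constant in the hypothesis $T\geq C\log^3n$ is large enough, then $d$ exceeds a large multiple of $\log n$. We can therefore sum Proposition \ref{rest} over the at most $n^N$ sets $I$. Since $\|\omega_I\|\geq|\omega_I(z_0)|$, the two propositions and \eqref{lip} give
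$$\sup_{D(z_0,\rho)}u\geq-O(N\log n)\geq-T$$
with probability $1-O(e^{-cNd})$. Finally, $Nd\gg\min(T^2/\log^3n,n)$, as required.

We are left with Propositions \ref{upper}, \ref{minor} and \ref{rest}.

\section{High moments, and a large minor}\label{moment-sec}

Let $B$ be a deterministic $m\times m$ matrix, and let $G$ have independent entries of mean zero and variance one. Distinct squarefree monomials in the entries of $G$ are orthonormal. Expanding the determinant and using the Cauchy--Binet formula, we get
\begin{equation}\label{second}
\E|\det(B+G)|^2=\sum_{k=0}^mk!\sum_{|S|=|S'|=m-k}|\det B_{S,S'}|^2=\Psi(BB^*),
\end{equation}
where $\Psi(H):=\int_0^\infty e^{-t}\det(H+t)\,dt$. Note that $\Psi$ is increasing on positive semidefinite matrices.

Fix $z$. Suppose that $n-m$ rows of $M_n-z$ have been assigned arbitrary deterministic values, while the other $m\geq1$ rows, called \emph{hidden}, keep their original law. Let $Z_m$ be the expectation of $|\det|^2$ in this situation. For a hidden index $i$ and $x\in\C^n$, let $L_ix$ be the determinant obtained on replacing row $i$ by $x$. We regard $L_i$ as a linear map from $\C^n$ to the $L^2$ space of the other hidden rows.

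\begin{lemma}[Total influence]\label{influence}
One has $\sum_{i\ \mathrm{hidden}}\|L_i\|^2\leq Z_m$, where $\|L_i\|$ is the operator norm.
\end{lemma}

\begin{proof}
Both sides depend on the hidden entries only through their means and variances. So we may take each hidden $\xi_{ij}$ to be a standard complex gaussian plus an independent gaussian of variance $\E|\xi_{ij}|^2-1$. We condition on the latter and absorb it into the mean. This is permitted because a supremum of expectations is at most the expectation of the supremum.

Let $\omega$ be the wedge product of the assigned rows; we may suppose $\omega\neq0$. Project the hidden rows onto the orthogonal complement of the assigned ones. In an orthonormal basis they become an $m\times m$ matrix $B+G$, with $G$ standard gaussian. Thus $Z_m=|\omega|^2\Psi(H)$, where $H:=BB^*$.

Let $x$ be a unit vector outside the span of the assigned rows. To compute $L_ix$, we project the other hidden rows away from $x$ as well. Their means then form an $(m-1)\times(m-1)$ matrix $B'$ with $B'B'^*\leq H^{(i)}$, where $H^{(i)}$ is $H$ with row and column $i$ deleted. Hence $\|L_i\|^2\leq|\omega|^2\Psi(H^{(i)})$. Integration by parts gives
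$$\sum_i\Psi(H^{(i)})=\int_0^\infty e^{-t}\frac d{dt}\det(H+t)\,dt=\Psi(H)-\det H\leq\Psi(H).\qedhere$$
\end{proof}

We may therefore select the least hidden index $i$ with $\|L_i\|^2\leq Z_m/m$. If $Z_m>0$, revealing this row multiplies $Z_m$ by a factor
\begin{equation}\label{factor}
Y_m=\|L\xi+b\|^2,\qquad \E Y_m=1,\qquad \|L\|^2\leq1/m.
\end{equation}
Here $\xi$ is row $i$ of $\Xi_n$, $L=L_i/Z_m^{1/2}$, and $b$ comes from the mean of the row. If $Z_m=0$ we set $Y_m:=1$. The following consequence of the Hanson--Wright inequality is proved in Appendix \ref{app}.

\begin{lemma}[One row]\label{onerow}
Let $Y_m$ obey \eqref{factor}, and let $y_m$ be the point of $[1/2,3/2]$ nearest to $Y_m$. For all $k\geq1$,
$$\E Y_m^k\leq e^{O(k^2/m)},\qquad \E y_m^{-k}\leq e^{O(k^2/m)},\qquad \P(Y_m<1/2)\leq2e^{-cm}.$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{upper}]
Reveal the rows for $m=n,\dots,1$ by the above rule. Each selection depends only on rows already revealed, so the hidden rows remain independent with their original laws. We have $e^{2u(z)}=\prod_mY_m$ almost surely. Apply Lemma \ref{onerow} conditionally at each step, and use $\sum_{m\leq n}1/m\ll\log n$.
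\end{proof}

\begin{proof}[Proof of Proposition \ref{minor}]
Take $z=z_0$ and $h:=\lfloor N/2\rfloor$. We modify the process by occasionally \emph{overwriting} the selected row. This means replacing $\xi$ by a vector $x$ with $|x|=O(\sqrt n)$ and $\|Lx+b\|^2\geq1$. Such an $x$ exists: the mean in \eqref{factor} is unchanged if each $\xi_j$ is replaced by $(\E|\xi_j|^2)^{1/2}$ times an independent random sign.

If $m>h$, reveal the selected row, and overwrite it if $Y_m<1/2$. If $m\leq h$, always overwrite it. Later steps use the overwritten values, which is legitimate because Lemma \ref{influence} allows arbitrary assigned rows. The final matrix $\widetilde M$ obeys
$$|\det\widetilde M|^2\geq Z(z_0)\prod_{m>h}y_m.$$
By Lemma \ref{onerow} and Markov's inequality with $k=cN$,
$$\P\Big(\prod_{m>h}y_m<n^{-N}\Big)\leq n^{-kN}e^{O(k^2\log n)}\leq e^{-cN^2}.$$
The probability that at least $h$ of the steps $m>h$ lead to overwriting is at most $n^h(2e^{-ch})^h$. This is $O(e^{-cN^2})$, because $N\geq\log^2n$. Also, all $|\xi_{ij}|\leq n$ with probability $1-O(e^{-cn^2})$.

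Outside these events, choose a set $I$ of size $N$ containing every overwritten index. The rows of $\widetilde M$ indexed by $I$ have norm $n^{O(1)}$, and its other rows are those of $M_n-z_0$. So $|\det\widetilde M|\leq n^{O(N)}|\omega_I(z_0)|$, which proves the proposition.
\end{proof}

\section{The Lindeberg strategy}\label{swap-sec}

Let $\xi=(\xi_j)$ be a random vector with independent coordinates obeying \eqref{atoms}. Put $\delta_j:=\xi_j-\xi_j'$, where $\xi'$ is an independent copy of $\xi$. For $\beta\geq0$, let $\zeta(\beta)$ be the vector with independent coordinates whose $j^{\rm th}$ coordinate is the sum of a $\operatorname{Poisson}(\beta)$ number of independent copies of $\delta_j$. We call $\zeta:=\zeta(1/4)$ the \emph{lazy version} of $\xi$.

\begin{proposition}[Replacement inequality]\label{replace}
Let $L$ be a complex linear map into a finite-dimensional Hilbert space, and suppose that at least $q$ of its singular values are $\geq1$. Then for every vector $b$,
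$$\E e^{-\|L\xi+b\|^2}\leq e^{-cq}\,\E e^{-\|L\zeta\|^2}\qquad\text{and}\qquad\E e^{-\|L\zeta\|^2}\leq e^{-cq}.$$
\end{proposition}

In particular, if at least $q$ singular values of $L$ are $\geq\eps>0$, then Markov's inequality gives
\begin{equation}\label{smallball}
\P(\|L\xi+b\|\leq\eps)\leq e^{1-cq},\qquad\P(\|L\zeta\|\leq\eps)\leq e^{1-cq}.
\end{equation}

The next proposition supplies the singular values.

\begin{proposition}[Effective rank]\label{rank}
There is a constant $C_1\geq1$ with the following property. Fix $I$ of size $N$. Outside an event of probability $O(e^{-cn})$, determined by the rows outside $I$, the following holds for all $1\leq j\leq N$ and $1\leq\ell\leq d$. Let $\omega$ be the wedge product of $\omega_I$ with any $N-j$ polynomial row vectors of degree at most one. Then the map $r\mapsto\omega\wedge r$, from $\C^n$ to polynomials with the norm $\|\cdot\|$, has at least $j\ell$ singular values that are $\geq n^{-C_1\ell}\|\omega\|$.
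\end{proposition}

These propositions are proved in the next two sections. Here we use them to prove Proposition \ref{rest}.

Conjugating by a permutation, we may take $I=\{1,\dots,N\}$. Condition on rows outside $I$ for which the conclusion of Proposition \ref{rank} holds. The exceptional probability is acceptable, since $Nd\leq n$. Let $R_1(z),\dots,R_N(z)$ be the first $N$ rows of $M_n-z$. Let $\zeta_1,\dots,\zeta_N$ be lazy versions of the corresponding rows of $\Xi_n$, independent of each other and of $M_n$.

We go through the rows in order, and either exchange each one for its lazy version or delete it. For $0\leq i\leq N$ and $S\subset\{1,\dots,i\}$, put
$$\omega_{i,S}:=\omega_I\wedge\bigwedge_{s\in S}\zeta_s\wedge R_{i+1}\wedge\dots\wedge R_N.$$
Thus $S$ records the exchanged rows, and $i-|S|$ rows have been deleted. Define thresholds
$$\eps_0:=n^{-6C_1N}\|\omega_I\|,\qquad\eps_j:=n^{C_1\lceil d/j\rceil}\eps_{j-1}\quad(1\leq j\leq N).$$
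Since $\sum_{j\leq N}\lceil d/j\rceil\leq N+d(1+\log N)\leq3N$, we have
\begin{equation}\label{thresh}
\eps_j\leq n^{-3C_1N}\|\omega_I\|\qquad(0\leq j\leq N).
\end{equation}
Set
$$p(i,S):=\E\exp\big(-\|\omega_{i,S}\|^2/\eps_{i-|S|}^2\big).$$
As $\|\omega_{0,\emptyset}\|=\|\det(M_n-\cdot)\|$, it is enough to show that $p(0,\emptyset)\ll e^{-cNd}$.

We claim that for $1\leq i\leq N$ and $S\subset\{1,\dots,i-1\}$,
\begin{equation}\label{recursion}
p(i-1,S)\leq e^{-cd}\,p(i,S\cup\{i\})+e\,p(i,S).
\end{equation}
Let $j:=i-|S|\geq1$, and condition on the factors of $\omega:=\omega_{i,S}$. Up to sign, $\omega_{i-1,S}=\omega\wedge R_i$ and $\omega_{i,S\cup\{i\}}=\omega\wedge\zeta_i$. Both are measured against the threshold $\eps_{j-1}$.

Suppose that $\|\omega\|\geq\eps_j$. By Proposition \ref{rank} with $\ell=\lceil d/j\rceil$, the map $r\mapsto\omega\wedge r/\eps_{j-1}$ has at least $d$ singular values that are $\geq1$. We apply Proposition \ref{replace}, with $b$ coming from the deterministic part of $R_i(z)$, and obtain the first term of \eqref{recursion}. If instead $\|\omega\|<\eps_j$, we bound the integrand by $1\leq e\exp(-\|\omega\|^2/\eps_j^2)$, and obtain the second term. This proves \eqref{recursion}.

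Iterating, we find that
\begin{equation}\label{iterated}
p(0,\emptyset)\leq e^N\sum_{S\subset\{1,\dots,N\}}e^{-cd|S|}\,p(N,S).
\end{equation}
Since $p(N,S)\leq1$, the sets with $|S|\geq N/2$ contribute at most $e^{O(N)-cNd}$.

Now let $|S|<N/2$. We build $\omega_{N,S}$ from $\omega_I$ by adjoining the rows $\zeta_s$, $s\in S$, one at a time. Let $\omega$ be the product formed just before $\zeta_s$ is adjoined. Define $\ell_s$ to be the largest $\ell\in\{1,\dots,d\}$ with
$$\|\omega\wedge\zeta_s\|<n^{-C_1\ell}\|\omega\|,$$
or $0$ if there is none. Proposition \ref{rank} applies to $\omega$ with $j\geq N/2$. So by \eqref{smallball}, the event $\ell_s=\ell\geq1$ has conditional probability at most $e^{1-cN\ell}$. Hence $e^{cN\ell_s/2}$ has conditional expectation $O(1)$, and
$$\P\Big(\sum_{s\in S}\ell_s\geq d\Big)\leq e^{O(N)-cNd/2}.$$
On the complementary event every $\ell_s$ is less than $d$, and therefore
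$$\|\omega_{N,S}\|\geq\|\omega_I\|\prod_{s\in S}n^{-C_1(\ell_s+1)}\geq n^{-2C_1N}\|\omega_I\|.$$
With \eqref{thresh}, this gives
$$p(N,S)\leq e^{O(N)-cNd/2}+\exp(-n^{2C_1N}).$$
So the whole of \eqref{iterated} is at most $e^{O(N)-cNd}$. The term $O(N)$ is negligible because $d\geq\log n$, and Proposition \ref{rest} follows.

\section{The replacement inequality}\label{repl-sec}

In this section we prove Proposition \ref{replace}. Write $x\cdot y:=\Re\langle x,y\rangle$. Let $g$ be a gaussian vector in the target space of $L$, whose real coordinates are independent with mean zero and variance $2$. Then $\E e^{\sqrt{-1}g\cdot x}=e^{-\|x\|^2}$. Define
$$a_j(t):=\E\big(1-\cos(t\cdot\delta_j)\big)\quad(t\in\C),\qquad F(g):=\sum_ja_j\big((L^*g)_j\big).$$
The characteristic function of $\xi_j$ has modulus $(1-a_j)^{1/2}\leq e^{-a_j/2}$. That of the $j^{\rm th}$ coordinate of $\zeta(\beta)$ equals $e^{-\beta a_j}$. By Fubini's theorem,
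$$\Phi(\beta):=\E e^{-\|L\zeta(\beta)\|^2}=\E e^{-\beta F(g)},\qquad\E e^{-\|L\xi+b\|^2}\leq\Phi(1/2).$$
Since $\Phi(0)=1$, both claims will follow if $-(\log\Phi)'\gg q$ on $[0,1/2]$. Let $\E_\beta$ denote expectation for the law of $g$ reweighted by $e^{-\beta F}/\Phi(\beta)$. Then what we need is
\begin{equation}\label{energy}
\E_\beta F\gg q\qquad(0\leq\beta\leq1/2).
\end{equation}

Both $\sin^2x$ and $(1-\cos x)^2$ are at most $2(1-\cos x)$. Also $\E|\delta_j|^2\geq2$ and $\E|\delta_j|^4=O(1)$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{aj}
|\nabla a_j|^2\ll a_j,\qquad\Delta a_j(t)=\E|\delta_j|^2\cos(t\cdot\delta_j)\geq2-O(a_j^{1/2})\geq1-O(a_j).
\end{equation}
Choose orthonormal systems $u_1,\dots,u_q$ and $v_1,\dots,v_q$ with $L^*u_k=s_kv_k$ and $s_k\geq1$. Let $W$ be the set of the $2q$ vectors $u_k/s_k$ and $\sqrt{-1}u_k/s_k$. Each has norm at most one, and $L^*$ maps $W$ to the real orthonormal system $\{v_k,\sqrt{-1}v_k\}$. The numbers $\pi_j:=\sum_k|(v_k)_j|^2$ lie in $[0,1]$ and sum to $q$. Thus \eqref{aj} yields
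\begin{equation}\label{derivs}
\sum_{w\in W}(\partial_wF)^2\ll F,\qquad\sum_{w\in W}\partial_w^2F=\sum_j\pi_j\,\Delta a_j\big((L^*g)_j\big)\geq q-O(F).
\end{equation}

Next, for any $x$ and any $w\in W$,
$$\E(g\cdot w)^2e^{\sqrt{-1}g\cdot x}=\big(2\|w\|^2-4(w\cdot x)^2\big)e^{-\|x\|^2}\leq2e^{-\|x\|^2}.$$
Averaging over $x=L\zeta(\beta)$ shows that $\E_\beta(g\cdot w)^2\leq2$.

The reweighted density of $g$ is proportional to $\exp(-\beta F-\|g\|^2/4)$. Integrating by parts,
$$\E_\beta\partial_w^2F=\beta\,\E_\beta(\partial_wF)^2+\frac12\E_\beta(g\cdot w)\partial_wF.$$
Sum over $w\in W$, and apply \eqref{derivs} and the Cauchy--Schwarz inequality. The result is
$$q\ll\E_\beta F+(q\,\E_\beta F)^{1/2}.$$
This implies \eqref{energy}, and completes the proof of Proposition \ref{replace}.

\section{Effective rank}\label{rank-sec}

We now prove Proposition \ref{rank}. The idea is that the kernel of the rows making up $\omega$ moves with $z$, and that its Taylor coefficients are quantitatively independent. A relation among them would produce a polynomial null vector of low degree, and we begin by excluding these.

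Take $I$ to be the last $N$ indices. The other rows of $M_n-z$ form the $(n-N)\times n$ matrix
$$P(z)=\begin{pmatrix}B-z&E\end{pmatrix}=P(0)-z\Pi,$$
where $B$ is square and $\Pi$ is the projection onto the first $n-N$ coordinates. For a polynomial $y$, write $|y|_*$ for the Euclidean norm of its sequence of coefficients at the origin.

\begin{lemma}[No null vectors of low degree]\label{null}
With probability $1-O(e^{-cn})$, one has $|Py|_*\geq n^{-C\ell}|y|_*$ for every $1\leq\ell\leq d$ and every polynomial column vector $y$ of degree less than $\ell$.
\end{lemma}

\begin{proof}
Let $\Lambda:=n^{K+2}$ and $k:=\lfloor n/(20d)\rfloor$, so that $k\gg\sqrt n$. With probability $1-O(e^{-cn})$, all the $\xi_{ij}$ appearing in $P$ are at most $\sqrt n$ in size, and then $\|B\|\leq\Lambda$.

We first show that with probability $1-O(e^{-cn})$, for every $\lambda\in\C$, the matrix $B-\lambda$ has fewer than $k$ singular values that are $\leq n^{-2}$. Only $|\lambda|\leq2\Lambda$ needs attention. If the claim fails, then for some $\lambda$ in a fixed $n^{-2}$-net of this disc there is a $k$-dimensional space of row vectors $x$ with $|x(B-\lambda)|\leq2n^{-2}|x|$. Take a basis of this space, and a set $S$ of $k$ coordinates on which it has the largest minor. By Cramer's rule, the space has a basis that restricts to the identity on $S$ and has all entries of size at most one. So each row of $B-\lambda$ indexed by $S$ lies within distance one of the span of the rows outside $S$. This span has codimension at least $k$. Condition on it, and apply \eqref{smallball} to the orthogonal projection onto its complement. The union bound over $\lambda$ and $S$ gives probability at most $n^{O(1)}n^ke^{k(1-ck)}\ll e^{-cn}$, as claimed.

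Now fix $1\leq b\leq n$ and $1\leq\ell\leq d$. Let $\xi:=(\xi_{ib})_{i\leq n-N}$, and define $B_b,E_b$ by subtracting $\xi$ from column $b$ of $(B\ \ E)$. These matrices are independent of $\xi$. On the events above, $\|B_b\|\leq\Lambda$, and every $B_b-\lambda$ has at most $k$ singular values that are $\leq n^{-2}$, since $B-B_b$ has rank at most one. Condition on $B_b,E_b$ with these two properties. Let $Q$ be the orthogonal projection whose kernel is spanned by the columns of $B_b^tE_b$ for $0\leq t<\ell$. This kernel has dimension at most $N\ell$.

Let $p$ be a scalar polynomial of degree less than $\ell$ with $|p|_*=1$. Write
$$p(z)=a\prod_s(\alpha_sz-\beta_s),\qquad\max(|\alpha_s|,|\beta_s|)=1.$$
Then $|a|\geq2^{-\ell}$. Each $\alpha_sB_b-\beta_s$ is bounded below by $n^{-2}/(2\Lambda)$ on a subspace of codimension at most $k$. This follows from our conditioning if $|\alpha_s|\geq1/(2\Lambda)$, and from $|\beta_s|=1$ otherwise. Hence $Qp(B_b)$ is bounded below by $n^{-C\ell}$ on a subspace of dimension at least
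$$n-N-(k+N)\ell\geq n/2.$$
By \eqref{smallball}, $\P(|Qp(B_b)\xi|\leq n^{-C\ell})\ll e^{-cn}$.

When $|\xi|\leq n$, the linear map $p\mapsto Qp(B_b)\xi$ has norm $n^{O(\ell)}$. So to treat all $p$, it suffices to treat a net of cardinality $n^{O(\ell^2)}\leq e^{O(c_0^2n)}$. This is affordable if $c_0$ is small. Summing also over $b$ and $\ell$, we conclude that with probability $1-O(e^{-cn})$,
\begin{equation}\label{allp}
|Qp(B_b)\xi|\geq n^{-O(\ell)}|p|_*
\end{equation}
for all $b$, all $\ell$, and all $p$ of degree less than $\ell$.

Finally, given $y$, choose a coordinate $b$ with $|y_b|_*\geq n^{-1/2}|y|_*$. Split $y$ into its first $n-N$ coordinates $y'$ and its last $N$ coordinates $y''$. Then
$$P(z)y(z)=(B_b-z)y'(z)+E_by''(z)+y_b(z)\xi.$$
Apply the linear map $\sum_{t\leq\ell}v_tz^t\mapsto Q\sum_{t\leq\ell}B_b^tv_t$, which has norm $n^{O(\ell)}$. It annihilates the first term on the right by telescoping, and the second by the choice of $Q$. It sends the third to $Qy_b(B_b)\xi$. The lemma now follows from \eqref{allp}.
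\end{proof}

The rest of the argument is deterministic. Assume the conclusion of Lemma \ref{null}, and let $j,\ell,\omega$ be as in Proposition \ref{rank}. We may suppose that $\|\omega\|=1$. Choose $z_1$ with $|z_1-z_0|=\rho$ and $|\omega(z_1)|\geq1$. For any polynomial $h$ of degree at most $n$, the binomial theorem shows that the Taylor coefficients $h_k$ at $z_1$ obey
\begin{equation}\label{taylor}
|h_k|\leq\sqrt{n+1}\,(n/\rho)^k\|h\|.
\end{equation}

We construct a polynomial frame for the kernel. Let $f_1,\dots,f_j$ be orthonormal row vectors that are orthogonal to the $n-j$ factors of $\omega(z_1)$. Let $F$ be the $j\times n$ matrix with these rows. Define an $n\times j$ polynomial matrix $X(z)$ by requiring, for every row vector $r$, that
$$(rX(z))_s=\frac{\omega(z)\wedge f_1\wedge\dots\wedge f_{s-1}\wedge r\wedge f_{s+1}\wedge\dots\wedge f_j}{\omega(z_1)\wedge f_1\wedge\dots\wedge f_j}.$$
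Here $\bigwedge^n\C^n$ is identified with $\C$, and the denominator has modulus $|\omega(z_1)|\geq1$. It follows that
$$P(z)X(z)=0,\qquad FX(z_1)=I_j,\qquad|rX(z)|\leq\sqrt n\,|\omega(z)\wedge r|.$$
Expand $X(z)=\sum_kX_k(z-z_1)^k$, and put $R:=n^{K+6}$. By \eqref{taylor},
\begin{equation}\label{xk}
|rX_k|\leq R^{k+1}\|\omega\wedge r\|\quad(k\geq0),\qquad\|X_k\|\leq R^k\quad(k\geq1).
\end{equation}
The identity $PX=0$ becomes
\begin{equation}\label{chain}
P(z_1)X_0=0,\qquad P(z_1)X_k=\Pi X_{k-1}\quad(k\geq1).
\end{equation}

We claim that the $n\times j\ell$ matrix $\mathcal X:=(X_0\ \cdots\ X_{\ell-1})$ satisfies
\begin{equation}\label{jets}
|\mathcal Xv|\geq n^{-O(\ell)}|v|\qquad\text{for all }v=(v_0,\dots,v_{\ell-1})\in(\C^j)^\ell.
\end{equation}
To see this, put
$$x_i:=\sum_{k=i}^{\ell-1}X_{k-i}v_k,\qquad y(z):=\sum_{i=0}^{\ell-1}x_i(z-z_1)^{\ell-1-i},$$
so that $x_0=\mathcal Xv$ and $x_\ell=0$. By \eqref{chain}, $P(z_1)x_i=\Pi x_{i+1}$. The product $Py$ therefore telescopes:
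$$P(z)y(z)=-(z-z_1)^\ell\,\Pi x_0.$$
Since $|z_1|\leq n^{O(1)}$, moving the centre of expansion between $0$ and $z_1$ changes the norm of a polynomial of degree at most $\ell$ by a factor of at most $n^{O(\ell)}$. So Lemma \ref{null} gives $\max_i|x_i|\leq n^{O(\ell)}|x_0|$. On the other hand, $FX_0=I_j$ gives
$$v_i=Fx_i-\sum_{k>i}FX_{k-i}v_k.$$
By \eqref{xk} and downward induction on $i$, we get $|v_i|\leq(2R)^{\ell-1-i}\max_k|x_k|$. This proves \eqref{jets}.

By \eqref{jets}, all $j\ell$ singular values of $\mathcal X$ are at least $n^{-O(\ell)}$. So there is a $j\ell$-dimensional space of row vectors $r$ on which $|r\mathcal X|\geq n^{-O(\ell)}|r|$. On this space, \eqref{xk} gives $\|\omega\wedge r\|\geq n^{-O(\ell)}|r|$. This proves Proposition \ref{rank}, and with it Theorem \ref{main}.

\appendix

\section{Quadratic forms}\label{app}

We use the Hanson--Wright inequality in the following form.

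\begin{proposition}[Hanson--Wright]\label{hw}
Let $\xi$ have independent coordinates obeying \eqref{atoms}. For any complex matrix $Q$ and any $p\geq1$,
$$\|\xi^*Q\xi-\E\xi^*Q\xi\|_{L^p}\ll\sqrt p\,\|Q\|_\HS+p\|Q\|.$$
\end{proposition}

\begin{proof}
For real $\xi$ and $Q$ this is the moment form of \cite[Theorem 1.1]{RVhw}. In general, the diagonal part is handled by Bernstein's inequality. The off-diagonal part is four times the average, over all index sets $S$, of $\sum_{i\in S,\,j\notin S}Q_{ij}\overline{\xi_i}\xi_j$. On taking real and imaginary parts, each such sum splits into $O(1)$ real quadratic forms in independent real variables, and the real case applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{onerow}]
Since $\E Y_m=1$ and the variances are at least one, we have $\|L\|_\HS\leq1$ and $\|b\|\leq1$. Hence $\|L^*L\|\leq1/m$, while $\|L^*L\|_\HS$ and $|L^*b|$ are at most $m^{-1/2}$. Apply Proposition \ref{hw} to the quadratic part of $Y_m$, and the usual subgaussian bound to the linear part. This gives
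\begin{equation}\label{ymom}
\|Y_m-1\|_{L^p}\ll\sqrt{p/m}+p/m\qquad(p\geq1).
\end{equation}
Consequently $\P(|Y_m-1|\geq s)\leq2e^{-cms^2}$ for $0\leq s\leq1$, which includes the third claim.

For $k\leq cm$, \eqref{ymom} and $\E Y_m=1$ give $\E Y_m^k\leq\E e^{k(Y_m-1)}\leq e^{O(k^2/m)}$. For $k>cm$, \eqref{ymom} gives $\|Y_m\|_{L^k}\ll k/m$, and so $\|Y_m\|_{L^k}\leq e^{O(k/m)}$. This proves the first claim.

Finally, $|\log y_m|\leq2\min(|Y_m-1|,1/2)$, so $\log y_m$ has subgaussian norm $O(m^{-1/2})$. The elementary inequality $\log y_m\geq(Y_m-1)-2(Y_m-1)^2$ shows that its mean is at least $-O(1/m)$. Therefore $\E y_m^{-k}\leq e^{O((k+k^2)/m)}$, which is the second claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} J. Alt, L. Erd\H{o}s, T. Kr\"uger, Local inhomogeneous circular law, \emph{Ann. Appl. Probab.} \textbf{28} (2018).

\bibitem{Bai} Z. D. Bai, Circular law, \emph{Ann. Probab.} \textbf{25} (1997).

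\bibitem{BLZ} P. Bourgade, P. Lopatto, O. Zeitouni, Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices, arXiv:2312.13335.

\bibitem{BMP} P. Bourgade, K. Mody, M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, \emph{Comm. Math. Phys.} \textbf{390} (2022).

\bibitem{BYY} P. Bourgade, H.-T. Yau, J. Yin, Local circular law for random matrices, \emph{Probab. Theory Related Fields} \textbf{159} (2014).

\bibitem{CHM} D. Chafa\"{\i}, A. Hardy, M. Ma\"{\i}da, Concentration for Coulomb gases and Coulomb transport inequalities, \emph{J. Funct. Anal.} \textbf{275} (2018).

\bibitem{Girko} V. L. Girko, The circular law, \emph{Teor. Veroyatnost. i Primenen.} \textbf{29} (1984).

\bibitem{GNT} F. G\"otze, A. Naumov, A. Tikhomirov, Local laws for non-Hermitian random matrices and their products, \emph{Random Matrices Theory Appl.} \textbf{9} (2020).

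\bibitem{GWZ} A. Guionnet, P. M. Wood, O. Zeitouni, Convergence of the spectral measure of non-normal matrices, \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014).

\bibitem{HKSS} Z. Hunter, M. Kwan, L. Sauermann, M. Sawhney, On random matrices with large corank, preprint (2025).

\bibitem{KKS} J. Kahn, J. Koml\'os, E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} \textbf{8} (1995).

\bibitem{Kostlan} E. Kostlan, On the spectra of Gaussian matrices, \emph{Linear Algebra Appl.} \textbf{162--164} (1992).

\bibitem{Nguyen} H. H. Nguyen, Random matrices: overcrowding estimates for the spectrum, \emph{J. Funct. Anal.} \textbf{275} (2018).

\bibitem{Pol} A. R. Polavarapu, Exponential rank bounds for random matrices, arXiv:2606.25204.

\bibitem{RiderVirag} B. Rider, B. Vir\'ag, The noise in the circular law and the Gaussian free field, \emph{Int. Math. Res. Not.} (2007).

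\bibitem{RVlo} M. Rudelson, R. Vershynin, The Littlewood--Offord problem and invertibility of random matrices, \emph{Adv. Math.} \textbf{218} (2008).

\bibitem{RVhw} M. Rudelson, R. Vershynin, Hanson--Wright inequality and sub-gaussian concentration, \emph{Electron. Commun. Probab.} \textbf{18} (2013).

\bibitem{Sniady} P. \'Sniady, Random regularization of Brown spectral measure, \emph{J. Funct. Anal.} \textbf{193} (2002).

\bibitem{ST} M. Sodin, B. Tsirelson, Random complex zeroes, III. Decay of the hole probability, \emph{Israel J. Math.} \textbf{147} (2005).

\bibitem{TVcirc} T. Tao, V. Vu, Random matrices: universality of ESDs and the circular law, with an appendix by M. Krishnapur, \emph{Ann. Probab.} \textbf{38} (2010).

\bibitem{TVsharp} T. Tao, V. Vu, Random matrices: sharp concentration of eigenvalues, \emph{Random Matrices Theory Appl.} \textbf{2} (2013).

\bibitem{TVlocal} T. Tao, V. Vu, Random matrices: universality of local spectral statistics of non-Hermitian matrices, \emph{Ann. Probab.} \textbf{43} (2015).

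\bibitem{VZ} M. Vogel, O. Zeitouni, Deterministic equivalence for noisy perturbations, \emph{Proc. Amer. Math. Soc.} \textbf{149} (2021).

\bibitem{Yin} J. Yin, The local circular law III: general case, \emph{Probab. Theory Related Fields} \textbf{160} (2014).

\bibitem{Zhong} P. Zhong, Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra, arXiv:2108.09844.

\end{thebibliography}

\end{document}
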